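# Countable colorings of Euclidean patterns without choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal proved it consistent with ZF+DC that $\mathbb R^n$ has a countable coloring with no monochromatic rectangle while $\mathbb R^{n+1}$ has none. We strengthen both halves. Consistently, rectangles and each non-collinear finite pattern can be avoided in $\mathbb R^n$, while every countable coloring of $\mathbb R^{n+1}$ has a single color class containing a similar copy of every finite set. More generally, for any prescribed family of patterns and dimensions we build a model in which they can be avoided, and we determine exactly which similarity-invariant hypergraphs are countably colorable there. We also show that the inaccessible cardinal in Zapletal's theorem is necessary.

## 1. Results

A *hypergraph* is a family of finite sets of size at least two, called edges. It is *colorable* if its vertices can be mapped to $\omega$ with no monochromatic edge. Two finite Euclidean sets are *similar* if some bijection between them multiplies all distances by one positive constant. Let $\mathrm{Sim}(A,n)$ be the hypergraph of subsets of $\mathbb R^n$ similar to $A$. Let $\mathrm{Rect}(n)$ be the hypergraph of vertex sets of non-degenerate rectangles in $\mathbb R^n$.

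### Previous results

In ZFC, colorability of the rectangle hypergraph is equivalent to CH, by Erdős and Komjáth [EK]. Using the methods of [LZ], Zapletal proved each of the following consistent with ZF+DC, relative to an inaccessible cardinal.

* $\mathrm{Rect}(n)$ is colorable and $\mathrm{Rect}(n+1)$ is not, for any given $n\ge2$ [Z1].
* $\mathrm{Rect}(n)$ is colorable and the hypergraph of equilateral triangles in $\mathbb R^2$ is not [Z2].
* The hypergraphs of equilateral triangles in all dimensions are colorable, and that of isosceles triangles in $\mathbb R^2$ is not [Z3].

He also separated rational distance graphs by dimension [Z5], and has recently recast the method axiomatically [Z6]. The three listed results separate particular hypergraphs. All three are special cases of the classification below.

### New results

A *sort* $s$ is one of the following.

* A *shape sort* $(n,A)$, where $A\subseteq\mathbb R^n$ is finite and $|A|\ge3$. Put $\Gamma_s=\mathrm{Sim}(A,n)$.
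* A *rectangle sort* $(n,\square)$, where $n\ge2$. Put $\Gamma_s=\mathrm{Rect}(n)$.

Write $n(s)=n$. We say that $s$ **covers** a finite set $B\subseteq\mathbb R^m$ if

* $s=(n,A)$, some subset of $B$ is similar to $A$, and either $m\le n$ or $A$ is collinear; or
* $s=(n,\square)$, $B$ contains a rectangle, and $m\le n$.

Covering describes the obvious implications.

**Lemma 1.1 (ZF).** If $\Gamma_s$ is colorable, so is the hypergraph of all finite subsets of $\mathbb R^m$ covered by $s$.

*Proof.* If $m\le n(s)$, restrict the coloring to a copy of $\mathbb R^m$. If $s=(n,A)$ with $A$ collinear, restrict it to a coloring $c$ of a line, and color $x\in\mathbb R^m$ by $(c(x_1),\dots,c(x_m))$. Every similar copy of $A$ projects to a similar copy of $A$ on some axis. In all other cases no set is covered. ∎

The main theorem says that there are no other implications. Let $\kappa$ be inaccessible, let $G\subseteq\mathrm{Coll}(\omega,{<}\kappa)$ be generic, and let $W=L(\mathbb R)^{V[G]}$ be the Solovay model.

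**Theorem 1.2.** For every set $\mathcal S\in W$ of sorts, there is a $\sigma$-closed forcing extension of $W$ satisfying ZF+DC and the following.

1. $\Gamma_s$ is colorable for every $s\in\mathcal S$.
2. For every $m\ge1$ and $\tau:\mathbb R^m\to\omega$ there are $j\in\omega$ and a finite $\mathcal S_0\subseteq\mathcal S$ such that $\tau^{-1}(j)$ contains a similar copy of every finite $B\subseteq\mathbb R^m$ that no member of $\mathcal S_0$ covers.
3. A similarity-invariant hypergraph on $\mathbb R^m$ is colorable if and only if, for some finite $\mathcal S_0\subseteq\mathcal S$, each of its edges is covered by a member of $\mathcal S_0$.

Item 3 follows from items 1 and 2 and Lemma 1.1, by taking a product of finitely many colorings.

**Corollary 1.3.** Let $n\ge2$. Relative to an inaccessible cardinal, ZF+DC is consistent with the conjunction of:

* $\mathrm{Rect}(n)$ is colorable, and so is $\mathrm{Sim}(A,n)$ for every non-collinear finite $A\subseteq\mathbb R^n$;
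* every countable coloring of $\mathbb R^{n+1}$ has a color class containing a similar copy of every finite subset of $\mathbb R^{n+1}$.

For this, let $\mathcal S$ consist of the sorts in the first item. They cover nothing in $\mathbb R^{n+1}$. By Lemma 1.1, no collinear pattern can be added. In particular, equilateral triangles, squares and all other non-collinear shapes separate consecutive dimensions.

**Corollary 1.4.** Let $n\geq 2$. Relative to an inaccessible cardinal, it is consistent with ZF+DC that a nonempty similarity-invariant hypergraph on $\mathbb R^m$ is colorable exactly when $m\le n$ and every edge contains a rectangle.

**Corollary 1.5.** Assume that an inaccessible cardinal is consistent. Let $A\subseteq\mathbb R^n$ and $B\subseteq\mathbb R^m$ be finite sets of size at least three with algebraic coordinates. Then ZF+DC proves "if $\mathrm{Sim}(A,n)$ is colorable, so is $\mathrm{Sim}(B,m)$" if and only if $(n,A)$ covers $B$.

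These are the cases where $\mathcal S$ is a singleton. Algebraic coordinates serve only to make the implication a sentence.

**Theorem 1.6 (ZF+DC).** If $n\ge2$, $\mathrm{Rect}(n)$ is colorable and $\mathrm{Rect}(n+1)$ is not, then $\omega_1$ is inaccessible in $L$.

So the theories in the main theorem of [Z1] and in Corollaries 1.3 and 1.4 are equiconsistent with an inaccessible cardinal.

### Method and credit

The poset of Section 2 adapts those of [Z3] and [Z4]. From them come the use of small balls as colors and the smallness requirement over finitely generated field extensions. The overall forcing scheme, and the idea of choosing a condition generically, come from [LZ].

The new ingredients are two. A generic coloring with almost disjoint palettes reduces every obstruction to amalgamation to finitely many Borel functions (Section 4). A rigidity theorem then shows that such functions give no obstruction unless the pattern is covered (Section 3).

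## 2. The coloring poset

Fix $\mathcal S$ and work in ZF+DC.

A *field* means a countable real closed subfield of $\mathbb R$. Let $F\langle t\rangle$ be the smallest field containing $F\cup t$. For $F\subseteq K\cap E$, write $K\perp_F E$ if $\operatorname{trdeg}(z/E)=\operatorname{trdeg}(z/F)$ for all finite $z\subseteq K$. This relation is symmetric, transitive in towers, and inherited by intermediate fields. Since $F$ is relatively algebraically closed in $\mathbb R$, it is equivalent to linear disjointness over $F$ [La, VIII §4]. In particular, it implies $K\cap E=F$.

A *point* is a pair $y=(s,x)$ with $s\in\mathcal S$ and $x\in\mathbb R^{n(s)}$. Its *parameters* are the coordinates of $x$, together with those of the elements of $A$ if $s=(n,A)$. Let $X(F)$ be the countable set of points with parameters in $F$. Let $F\langle y\rangle$ be the field generated over $F$ by the parameters of $y$. In this section an *edge* is a set $\{s\}\times e$ with $e\in\Gamma_s$. Every edge has at least three points.

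Let $Z(x/F)$ be the set of common real zeros of all polynomials over $F$ that vanish at $x$. For $y=(s,x)$ put
$$\delta(y/F)=\begin{cases}\infty&\text{if }s=(n,A)\text{ and }A\not\subseteq F^n,\\ \operatorname{diam}Z(x/F)&\text{otherwise.}\end{cases}$$
This quantity does not increase when $F$ grows. It vanishes exactly when $y\in X(F)$, since $Z(x/F)$ contains a point of $F^{n(s)}$ by Tarski's theorem.

If $y\in X(K)$ and $K\perp_FE$, then $\delta(y/E)=\delta(y/F)$. Indeed $K\cap E=F$, and by linear disjointness each polynomial over $E$ vanishing at $x$ is an $E$-linear combination of polynomials over $F$ vanishing at $x$.

Enumerate the rational open balls of all Euclidean spaces as $O_a$ $(a\in\omega)$, and put $d_a=\operatorname{diam}O_a$. *Colors* are pairs $(a,\nu)\in\omega^2$. A set of colors is *thin* if it has finitely many members with each first coordinate. A *labelling* is a partial map $u$ from points to colors such that $u(s,x)=(a,\nu)$ implies $x\in O_a$.

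Let $\mathrm{Bad}(u,E)$ be the set of colors $(a,\nu)$ for which one of the following holds.

* **(B1)** Some point $y$ of that color has $\delta(y/E)\le2d_a$.
* **(B2)** Two distinct points $(s,x),(s,x')$ of the same rectangle sort have that color, and $x-x'\in E^{n(s)}$.

This set increases with $u$ and with $E$. It contains the colors of all points of $\operatorname{dom}u\cap X(E)$. Moreover,
$$\operatorname{dom}u\subseteq X(K),\quad K\perp_FE\quad\Longrightarrow\quad\mathrm{Bad}(u,E)=\mathrm{Bad}(u,F).\tag{1}$$

**Lemma 2.1.** Suppose an edge $e$ is monochromatic under $u$, has at least two points in $X(E)$, and is not contained in $X(E)$. Then its color lies in $\mathrm{Bad}(u\restriction(e\setminus X(E)),E)$.

*Proof.* Let the color be $(a,\nu)$, so all vertices lie in $O_a$. Let $v,w$ be two vertices in $X(E)$, and $x$ a vertex outside it.

For a shape sort $(n,A)$ we have $A\subseteq E^n$, so $|x-v|^2=\lambda|w-v|^2$ with $\lambda\in E$. Thus $x$ lies on a sphere defined over $E$ of radius at most $d_a$, and (B1) applies.

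For a rectangle with $v,w$ opposite, $x$ lies on the sphere with diameter $vw$, and (B1) applies. If $v,w$ are adjacent, the other two vertices differ by $\pm(v-w)$. Both are then outside $X(E)$, and (B2) applies. ∎

**Definition.** A condition $p\in P$ is a field $F_p$ together with a labelling of $X(F_p)$, also denoted $p$, that has no monochromatic edge. Put $q\le p$ if $F_p\subseteq F_q$, $p\subseteq q$, and

* **(O1)** $\mathrm{Bad}(q\setminus p,F_p)=\emptyset$;
* **(O2)** $\mathrm{Bad}(q\setminus p,F_p\langle t\rangle)$ is thin for every finite $t\subseteq\mathbb R$.

Injective labellings show that $P\ne\emptyset$. Lemma 2.1 gives:

**(†)** If a labelling $q$ extends a condition $p$ and satisfies (O1), then each $q$-monochromatic edge has at most one point in $X(F_p)$.

**Lemma 2.2.** The relation $\le$ is transitive. The union of a nonempty countable chain of conditions is a lower bound of the chain.

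*Proof.* If $p\subseteq q\subseteq r$ are conditions with increasing fields, then
$$\mathrm{Bad}(r\setminus p,F_p\langle t\rangle)\subseteq \mathrm{Bad}(q\setminus p,F_p\langle t\rangle)\cup\mathrm{Bad}(r\setminus q,F_q\langle t\rangle).\tag{2}$$
The only case to check is a (B2) pair with exactly one point in $X(F_q)$. Its other point then lies in $X(F_q\langle t\rangle)$, so the color belongs to the last set by (B1). Transitivity follows from (2), using $t=\emptyset$ for (O1).

The union $r$ of a countable chain is a condition, and it satisfies (O1) over each member $p$. Given $t$, choose $q\le p$ in the chain with $\operatorname{trdeg}(t/F_q)$ minimal. Then $F_r\perp_{F_q}F_q\langle t\rangle$. By (1), the last set in (2) is empty. This proves (O2). ∎

**Lemma 2.3.** Let $p_0,p_1\le p$ have fields $K_0,K_1$ with $K_0\perp_{F_p}K_1$. For every field $K\supseteq K_0\cup K_1$ there is $q\le p_0,p_1$ with $F_q=K$.

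*Proof.* Write $F=F_p$ and $u_i=p_i\setminus p$. We first show that $\mathrm{Bad}(u_0,K_1\langle t\rangle)$ is thin for each finite $t$. Choose a finite $t'\subseteq K_0$ minimizing $\operatorname{trdeg}(t/K_1\langle t'\rangle)$. For finite $z\subseteq K_0$, minimality and then $K_0\perp_FK_1$ give
$$\operatorname{trdeg}(z/K_1\langle t',t\rangle)=\operatorname{trdeg}(z/K_1\langle t'\rangle)=\operatorname{trdeg}(z/F\langle t'\rangle).$$
By (1), $\mathrm{Bad}(u_0,K_1\langle t\rangle)\subseteq\mathrm{Bad}(u_0,F\langle t'\rangle)$, which is thin. The same holds with $0$ and $1$ exchanged.

The union $p_0\cup p_1$ is a function because $K_0\cap K_1=F$. Let $Y=X(K)\setminus(X(K_0)\cup X(K_1))$. Extend $p_0\cup p_1$ to a labelling $q$ by giving each $w\in Y$ a color $(a_w,\nu_w)$ as follows. Choose the $a_w$ pairwise distinct, with $2d_{a_w}<\delta(w/K_i)$ for $i=0,1$. Then use thinness to choose $\nu_w$ with
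$$q(w)\notin\mathrm{Bad}(u_0,K_1\langle w\rangle)\cup\mathrm{Bad}(u_1,K_0\langle w\rangle).\tag{3}$$

We check (O1) and (O2) over $p_1$; the case of $p_0$ is symmetric. The set $\mathrm{Bad}(q\setminus p_1,K_1\langle t\rangle)$ lies in the thin set $\mathrm{Bad}(u_0,K_1\langle t\rangle)\cup q[Y]$, which gives (O2).

For (O1), equation (1) gives $\mathrm{Bad}(u_0,K_1)=\emptyset$. Points of $Y$ do not witness (B1), and they have distinct colors. A (B2) pair $w\in Y$, $y\in\operatorname{dom}u_0$ would have $y\in X(K_1\langle w\rangle)$, contrary to (3).

Finally, suppose $e$ is a monochromatic edge. By (†) and injectivity on $Y$, it has at most one point in each of $X(K_0)$, $X(K_1)$ and $Y$. Hence $e=\{y_0,y_1,w\}$ with $y_i\in\operatorname{dom}u_i$ and $w\in Y$. Put $E=K_1\langle w\rangle$. The color of $e$ lies in $\mathrm{Bad}(u_0,E)$: directly if $y_0\in X(E)$, and by Lemma 2.1 otherwise. This contradicts (3). ∎

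Taking $p_0=p_1=p$ shows that each condition extends to any larger field. So $P$ adds a coloring of every $\Gamma_s$, $s\in\mathcal S$. As $P$ is $\sigma$-closed, it preserves DC and adds no reals. **This proves Theorem 1.2(1).**

We need one more amalgamation lemma, which assumes only pairwise independence. Call a labelling $u$ of $X(K)\setminus X(F)$ *sparse* if distinct points get distinct first coordinates, and $u(y)=(a,\nu)$ implies $2d_a<\delta(y/F)$.

**Lemma 2.4.** Let $c\in P$ have field $F$. Let $F_i$ $(i<k)$ be fields with $F_i\perp_FF_j$ for $i\ne j$, each containing $F$. Let $u_i$ be a sparse labelling of $X(F_i)\setminus X(F)$. Then $r_i=c\cup u_i$, with field $F_i$, is a condition below $c$.

Suppose also that $u=\bigcup_iu_i$ satisfies:

* **(a)** it has no monochromatic edge;
* **(b)** for distinct $i,j,l$, no pair consisting of a point of $\operatorname{dom}u_j$ and a point of $\operatorname{dom}u_l$ witnesses (B2) over $F_i$.

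Then the $r_i$ have a common lower bound whose field $K$ is generated by the $F_i$.

*Proof.* Sparseness gives (O1) and (O2) for $r_i$ over $c$. An $r_i$-monochromatic edge would have at most one point in $X(F)$ by (†), and at most one outside. So there is none, and $r_i\le c$.

Extend $c\cup u$ to a labelling $r$ of $X(K)$. Give the new points $w$ colors outside the thin set $\operatorname{rng}u$, with distinct first coordinates $a_w$ satisfying $2d_{a_w}<\min_i\delta(w/F_i)$. The range of $r\setminus c$ is thin, so (O2) holds over each $r_i$.

For $y\in\operatorname{dom}u_j$ and $j\ne i$ we have $\delta(y/F_i)=\delta(y/F)$. So no point of $r\setminus r_i$ witnesses (B1) over $F_i$. Hypothesis (b) excludes (B2). Thus (O1) holds over each $r_i$.

By (†), a monochromatic edge has at most one point in each $X(F_i)$. It cannot contain a new point, since all its other points would then lie in $X(F)$. It therefore cannot contain a point of $X(F)$ either, since that point and any other would lie in a common $X(F_i)$. So it lies in $\operatorname{dom}u$, contradicting (a). ∎

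## 3. Rigidity of Borel maps

Work in ZFC. Let $\Sigma$ be the group of maps $z\mapsto x+tRz$ with $x\in\mathbb R^m$, $t>0$ and $R\in SO(m)$. For $v\ne0$ the map $(t,R)\mapsto tRv$ is a submersion. Hence $g\mapsto(gb,gb')$ is open whenever $b\ne b'$.

**Proposition 3.1.** Let $U\subseteq\mathbb R^m$ be nonempty and open. Let $s_a$ be finitely many sorts, and let $f_a:U\to\mathbb R^{n(s_a)}$ be Borel maps with meager fibers. Let $B\subseteq\mathbb R^m$ be a finite set covered by none of the $s_a$. Then there is a nonempty open $\Omega\subseteq\{g\in\Sigma:gB\subseteq U\}$ such that, for each $a$, the following sets are meager:

1. $\{g\in\Omega: f_a[gB]\text{ contains an edge of }\Gamma_{s_a}\}$;
2. $\{g\in\Omega:f_a(gb')-f_a(gb'')=\varphi(gb)\}$, for any distinct $b,b',b''\in B$ and any Borel $\varphi:\mathbb R^m\to\mathbb R^{n(s_a)}$.

In this section "generically" means "on a comeager set". We use three standard facts (see [Ke, §8]): the Kuratowski–Ulam theorem; that a Borel function has a continuous restriction to a comeager set; and that under a continuous open surjection, a Borel set is comeager if and only if its preimage is.

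Call a Borel function *tame* on an open set if it agrees there generically with a $C^\infty$ function. We show that the relations in the proposition force tameness, and then differentiate. The first three lemmas follow the usual regularity scheme for functional equations; see [Ja].

**Lemma 3.2.** Let $V\subseteq\mathbb R^m$ be open and $T$ a nonempty manifold. Let $\pi_j:V\times T\to\mathbb R^m$ be continuous, with each $\pi_j(x,\cdot)$ open. Suppose $f,\varphi_j$ are Borel, $\Theta$ is continuous, and generically
$$f(x)=\Theta\big(\varphi_1(\pi_1(x,t)),\dots,\varphi_N(\pi_N(x,t))\big).$$
Then $f$ agrees generically with a continuous function on $V$.

*Proof.* Let $C$ be a comeager set to which all $\varphi_j$ restrict continuously. Let $V_0$ be the comeager set of $x$ for which the equation holds for generic $t$. Suppose $x_i\in V_0$ and $x_i\to x\in V$. Choose one $t$ for which the equation holds at every $(x_i,t)$, and all the points $\pi_j(x_i,t)$ and $\pi_j(x,t)$ lie in $C$. Then $f(x_i)$ converges. As this holds for every such sequence, $f\restriction V_0$ extends continuously to $V$. ∎

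**Lemma 3.3.** Let $b_0,\dots,b_N\in\mathbb R^m$ be distinct, and let $\varphi_i:\mathbb R^m\to\mathbb R^n$ be Borel. If $\sum_i\varphi_i(gb_i)=0$ generically near $g_0\in\Sigma$, then each $\varphi_i$ is tame near $g_0b_i$.

*Proof.* In the coordinates $(x,t,R)$ with $x=gb_i$, the equation reads
$$\varphi_i(x)=-\sum_{j\ne i}\varphi_j\big(x+tR(b_j-b_i)\big).$$
By Lemma 3.2, we may assume that each $\varphi_i$ is continuous near $g_0b_i$. The equation then holds everywhere near $g_0$.

Integrate it against a smooth probability density in $(t,R)$ with small compact support. A submersion pushes such a density to a smooth compactly supported density. So locally
$$\varphi_i(x)=-\sum_{j\ne i}\int\varphi_j(x+v)\mu_j(v)\,dv$$
with $\mu_j\in C_c^\infty$. The right side is smooth in $x$. ∎

**Lemma 3.4 (Levi-Civita equation).** Let $V,V'\subseteq\mathbb R^m$ be nonempty and open. Suppose real Borel functions satisfy $f(x+u)=\sum_{j=1}^N\alpha_j(u)\beta_j(x)$ generically on $V\times V'$. Then $f$ is tame on $V+V'$.

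*Proof.* Apply Lemma 3.2 locally to $f(w)=\sum_j\alpha_j(u)\beta_j(w-u)$. The local continuous versions agree on overlaps, so we may assume $f$ is continuous. Take $N$ minimal; if $N=0$, then $f=0$.

Consider the comeager set of $u$ for which the equation holds for generic $x$. By minimality, the corresponding vectors $(\alpha_j(u))_j$ span $\mathbb R^N$. Choose $u_1,\dots,u_N$ giving a basis. Each $\beta_j$ is then generically a linear combination of the continuous functions $f(x+u_l)$. The symmetric argument applies to the $\alpha_j$. So we may assume that all the functions are continuous and the equation holds everywhere.

The $\alpha_j$ are linearly independent, so there are $\psi_l\in C_c^\infty(V')$ for which $(\int\psi_l\alpha_j)_{l,j}$ is the identity matrix. Then $\beta_l(x)=\int f(x+u)\psi_l(u)\,du$ is smooth. Hence $f$ is smooth. ∎

Say that $f:U\to\mathbb R^n$ has *stable hull* if it generically takes values in an affine subspace $\Pi$, and the preimage of each proper affine subspace of $\Pi$ is meager. Every Borel function has stable hull on some nonempty open subset: minimize $\dim\Pi$ over such subsets and use the Baire property. The property passes to smaller nonempty open sets.

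**Lemma 3.5.** Let $f:U\to\mathbb R^n$ be Borel with stable hull, and put $D(x,y)=|f(x)-f(y)|^2$. Let $b_0,b_1,b_2$ be distinct and $\lambda,\mu>0$. Suppose that
$$D(gb_0,gb_1)=\lambda D(gb_2,gb_1)=\mu D(gb_0,gb_2)\tag{4}$$
generically on a nonempty open set of $g\in\Sigma$ mapping the $b_i$ into $U$. Then $f$ is tame on some nonempty open subset of $U$.

*Proof.* We first find a linear map $J$ and Borel functions $\alpha_j,\beta_j$ such that
$$D(x+u,y+Ju)=\sum_{j=1}^N\alpha_j(y,u)\beta_j(y,x)\tag{5}$$
generically on a nonempty open box of triples $(x,y,u)$, on which $x+u$ and $y+Ju$ lie in $U$.

*Case 1: the $b_i$ are collinear, or $m=2$.* There is a scalar $\zeta\ne0$ such that $gb_2=(1-\zeta)gb_0+\zeta gb_1$ for all $g\in\Sigma$. It is real in the collinear case; otherwise identify $\mathbb R^2$ with $\mathbb C$. Let $J$ be multiplication by $-(1-\zeta)/\zeta$. Then (4) gives, generically on a suitable box,
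$$D(x+u,y+Ju)=\lambda\,\big|f((1-\zeta)x+\zeta y)-f(y+Ju)\big|^2.$$
Expanding the square gives (5).

*Case 2: the $b_i$ are not collinear and $m\ge3$.* Let $\mathcal E$ be the group of orientation-preserving isometries. Let $\mathcal E_{ij}$ be the subgroup fixing $b_i$ and $b_j$.

The Lie algebras of the three groups $\mathcal E_{ij}$ generate that of $\mathcal E$. Indeed, $\mathfrak{so}(m-1)$ is a maximal subalgebra of $\mathfrak{so}(m)$, because it acts irreducibly on the quotient $\mathbb R^{m-1}$. So the distinct subalgebras belonging to $\mathcal E_{01}$ and $\mathcal E_{02}$ generate all infinitesimal rotations about $b_0$. Likewise we obtain those about $b_1$. Subtracting gives a nonzero translation, and brackets then give all translations.

Write $g=th$ with $t>0$ and $h\in\mathcal E$. Shrink the open set to $I\times\Omega'$ with $\Omega'$ connected. Put $\Phi_t(h)=D(thb_0,thb_1)$. Fix $t$ such that (4) holds on a comeager set $C_t\subseteq\Omega'$. By (4), $\Phi_t(h)=\Phi_t(h')$ whenever $h,h'\in C_t$ and $h^{-1}h'$ lies in some $\mathcal E_{ij}$.

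The Chow–Rashevskii theorem [AS, Ch. 5] states that if smooth vector fields and their iterated brackets span every tangent space of a connected manifold, then any two points are joined by a finite concatenation of integral curves of these fields. Apply it on $\Omega'$ to the left-invariant fields coming from the $\mathcal E_{ij}$. Any $h,h'\in\Omega'$ are then joined by a sequence $h=h_0,\dots,h_r=h'$ in $\Omega'$ with each $h_l^{-1}h_{l+1}$ in some $\mathcal E_{ij}$.

For generic $e\in\mathcal E$ near the identity, all $eh_l$ lie in $C_t$, and therefore $\Phi_t(eh)=\Phi_t(eh')$. Consequently no set $\{\Phi_t<\rho\}$ can be comeager near one point of $\Omega'$ and meager near another. Thus $\Phi_t$ is generically constant.

By Kuratowski–Ulam, $D(gb_0,gb_1)$ depends only on $t$ on a comeager subset of $I\times\Omega'$. Composing $g$ with a translation does not change $t$. So $D(x+u,y+u)=D(x,y)$ generically on a suitable box, which is (5).

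*Conclusion.* Modify $f$ on a meager set and identify its hull $\Pi$ isometrically with $\mathbb R^d$. We may assume $d>0$. For generic $(y_0,\dots,y_d,x,u)$, equation (5) holds at each $(x,y_l,u)$. By stability of the hull, the points $z_l(u)=f(y_l+Ju)$ are also generically affinely independent. Fix $y_0,\dots,y_d$ for which both statements hold for generic $(x,u)$. Now
$$2f(x+u)\cdot(z_l-z_0)=|z_l|^2-|z_0|^2-D(x+u,y_l+Ju)+D(x+u,y_0+Ju)$$
for $1\le l\le d$. This is a linear system for $f(x+u)$ whose matrix is invertible and depends only on $u$. Solving it and using (5) shows that each coordinate of $f$ satisfies the hypothesis of Lemma 3.4. ∎

We attach *edge equations* to each sort. For $(n,A)$ with $A=\{v_0,\dots,v_{k-1}\}$, they are
$$|z_i-z_j|^2|v_0-v_1|^2=|z_0-z_1|^2|v_i-v_j|^2\qquad(i,j<k).$$
For a rectangle sort, $k=4$ and they are
$$|z_0+z_2-z_1-z_3|^2=0,\qquad (z_1-z_0)\cdot(z_3-z_0)=0.$$
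These equations are homogeneous and translation invariant. A set is an edge exactly when it has an injective enumeration satisfying them.

**Lemma 3.6.** Let $\Lambda:\mathbb R^m\to\mathbb R^{n(s)}$ be linear and nonzero, and let $b_0,\dots,b_{k-1}\in B$ be distinct. If $(\Lambda Rb_i)_{i<k}$ satisfies the edge equations of $s$ for every $R\in SO(m)$, then $s$ covers $B$.

*Proof.* For Haar probability measure,
$$\int(\Lambda Rv)\cdot(\Lambda Rw)\,dR=\frac{\operatorname{tr}(\Lambda^T\Lambda)}m\,v\cdot w.$$
Averaging the edge equations shows that $(b_i)$ itself satisfies them. So the $b_i$ form a copy of $A$, or a rectangle. Unless $A$ is collinear, we must also prove $m\le n(s)$. It suffices to show that $|\Lambda v|$ is constant on the unit sphere, as $\Lambda$ is then injective.

For a non-collinear shape, let $\Pi$ be the linear plane parallel to three non-collinear $b_i$. The map $\Lambda R$ scales their three distances by a common factor, possibly zero. So $\Lambda$ scales all lengths in $R\Pi$ by that factor. Any two unit vectors lie in some $R\Pi$.

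For a rectangle, the second equation shows that $\Lambda$ preserves orthogonality. Apply this to $v+w$ and $v-w$, for unit vectors $v,w$. ∎

**Proof of Proposition 3.1.** Shrink $U$ finitely many times so that each $f_a$ has stable hull, and is either tame on $U$ or tame on no nonempty open subset of $U$.

For functions of the second kind, any $\Omega$ works. If set (1) were nonmeager, then for some tuple of distinct $b_i\in B$, the points $f_a(gb_i)$ would satisfy the edge equations generically on a nonempty open set. This contradicts Lemma 3.5 for shapes and Lemma 3.3 for rectangles. Lemma 3.3 likewise shows that the sets (2) are meager.

We may therefore discard those functions. Replace the others by their smooth versions, which changes the sets in question only by meager sets. Since the fibers are meager, each derivative $df_a$ is nonzero on a dense open set. Choose $x_*\in U$ at which all $\Lambda_a=df_a(x_*)$ are nonzero.

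Fix $a$ and a tuple of distinct $b_i\in B$ of the appropriate length. By Lemma 3.6, the $R$ for which $(\Lambda_aRb_i)$ satisfies the edge equations form a proper algebraic subset of the connected analytic manifold $SO(m)$. This subset is nowhere dense. So is $\{R:\Lambda_aR(b'-b'')=0\}$ for distinct $b',b''\in B$. Choose $R_*$ outside all of these finitely many sets, and put $g_\varepsilon z=x_*+\varepsilon R_*z$.

As $\varepsilon\to0$,
$$\frac{f_a(g_\varepsilon b)-f_a(x_*)}{\varepsilon}\longrightarrow\Lambda_aR_*b.$$
So for small $\varepsilon$, none of the tuples $(f_a(g_\varepsilon b_i))$ satisfies its edge equations.

For distinct $b,b',b''\in B$, use the coordinates $(x,t,R)$ with $x=gb$. Then
$$\partial_t\big(f_a(gb')-f_a(gb'')\big)=df_a(gb')R(b'-b)-df_a(gb'')R(b''-b).$$
At $g_\varepsilon$ this tends to $\Lambda_aR_*(b'-b'')\ne0$.

Fix a small $\varepsilon$. Let $\Omega$ be a neighborhood of $g_\varepsilon$ on which $gB\subseteq U$, all these systems of equations fail, and all these derivatives are nonzero. Set (1) is then empty. Each set (2) has discrete sections in $t$ for fixed $(x,R)$, so it is meager by Kuratowski–Ulam. ∎

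## 4. Proof of Theorem 1.2(2)

We argue in $V[G]$, and "generic" now has its forcing meaning. A *small model* is an intermediate extension of $V$ by a poset of size less than $\kappa$. We use these standard facts about the Lévy collapse; see [Je, Ch. 26].

* **(S1)** $W\models$ ZF+DC, and every element of $W$ is definable there from ordinals and a real. Every real lies in a small model of CH. A small model has countably many reals. For its posets of size less than $\kappa$, generic filters exist in $V[G]$ below every condition and yield small models.
* **(S2)** $V[G]$ is a $\mathrm{Coll}(\omega,{<}\kappa)$-extension of each small $M$. By homogeneity, for every formula $\psi$ there is a formula $\psi^*$, independent of $M$, such that $W\models\psi(z)$ if and only if $M\models\psi^*(z)$. Here $z\in M$ is any tuple of ordinals and sets hereditarily countable in $V[G]$.
* **(S3)** For such $M$ and $z$, if $W\models\exists\rho\in\mathbb R\ \psi(\rho,z)$, then there is a poset in $M$ of size less than $\kappa$ all of whose generic extensions of $M$ inside $V[G]$ contain a witness.

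For (S3), capture one witness in a small extension of $M$, and restrict the poset below a condition forcing $\exists\rho\,\psi^*(\rho,z)$.

The following is a form of [Z4, Proposition 2.6].

**Lemma 4.1.** Let $M\subseteq N$ be small, and let $H$ be generic over $N$ for a poset in $M$ of size less than $\kappa$. Then $(\mathbb R\cap M[H])\perp_{\mathbb R\cap M}(\mathbb R\cap N)$.

*Proof.* Let $v\in\mathbb R^d\cap M[H]$ have coordinates linearly independent over $\mathbb R\cap M$. Suppose $v\cdot\rho=0$ with $\rho\in\mathbb R^d\cap N$. We must show $\rho=0$.

Take a name $\dot v\in M$ for $v$, and $z\in H$ forcing over $N$ that $\dot v\cdot\rho=0$. In $M$, let $T$ be the set of $w\in\mathbb R^d$ such that, for every rational ball $O\ni w$, some extension of $z$ forces $\dot v\in O$. Every $w\in T$ is orthogonal to $\rho$.

If $z'\le z$ forces $\dot v\in O$, then a descending sequence in $M$ deciding $\dot v$ with increasing precision gives a point of $T\cap\overline O$. So $v$ lies in the closure of $T$. Hence $T$ lies in no proper linear subspace defined over $\mathbb R\cap M$. Thus $T$ spans $\mathbb R^d$, and $\rho=0$. ∎

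Suppose that item 2 fails for $\tau:\mathbb R^m\to\omega$ in a $P$-extension of $W$.

**Step 1: countably many omitted patterns.** Call two sorts equivalent if they cover the same subsets of $\mathbb R^m$. A given finite $B$ is covered by sorts from only finitely many classes. Indeed, each such sort covers exactly the sets containing a rectangle, or exactly those containing a copy of one fixed subset of $B$.

By DC and the failure of item 2, we can choose finite sets $B_{j,l}\subseteq\mathbb R^m$ $(j,l\in\omega)$ such that:

* $\tau^{-1}(j)$ contains no similar copy of $B_{j,l}$;
* for fixed $j$, each sort in $\mathcal S$ covers at most one $B_{j,l}$.

To choose $B_{j,l}$, let $\mathcal S_0$ represent the classes of sorts in $\mathcal S$ that cover an earlier $B_{j,l'}$.

Since $P$ adds no reals, this array lies in $W$. Fix a name $\dot\tau$ and a condition $p$ forcing that $\dot\tau:\mathbb R^m\to\omega$ has the first property. Choose a small model $M\models\mathrm{CH}$ containing the array, a real code for $p$, and a real from which $\mathcal S$ and $\dot\tau$ are ordinal definable in $W$. By (S2), $\mathcal S\cap M'$ is uniformly definable in all small $M'\supseteq M$.

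Put $F=\mathbb R\cap M$. Apply Lemmas 2.2 and 2.3 inside $M$, for $\mathcal S\cap M$, to build a descending $\omega_1^M$-sequence below $p$ whose fields exhaust $F$. The order is $\Pi^1_1$ in codes for conditions, hence absolute. In $W$ this sequence is a countable chain in $P$. Its union $c\in M$ is therefore a condition below $p$ with field $F$.

**Step 2: a generic sparse labelling.** Let $x\in\mathbb R^m$ be Cohen generic over $M$, and put $F_x=\mathbb R\cap M[x]$. In $M[x]$, let $Q_x$ be the following poset, ordered by end-extension. Its elements are finite sequences $(y_a)_{a<\ell}$ in which each entry is either blank or a point of $X(F_x)\setminus X(F)$. The non-blank entries must be distinct. Each non-blank $y_a$ must have its Euclidean coordinate in $O_a$ and satisfy $2d_a<\delta(y_a/F)$.

A generic sequence lists every point of $X(F_x)\setminus X(F)$ exactly once. Fix an injection $\#:\mathbb Z^m\to\omega$ in $V$, and define
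$$u(y_a)=\big(a,\ \#\lfloor2^ax\rfloor\big),\tag{6}$$
with the floor taken coordinatewise. This labelling is sparse, so $c\cup u\le c$ by Lemma 2.4.

Take one such pair $(x,u)$ in $V[G]$. For some $j$, the following holds in $W$:
$$\text{some }q\le c\cup u\text{ forces }\dot\tau(x)=j.\tag{7}$$
By (S2), a condition $(U,(\dot y_a)_{a<\ell})$ of the two-step iteration over $M$ forces the starred form of (7). Thus (7) holds, with this $j$, for every generic pair in $V[G]$ meeting that condition.

Shrink the open set $U$ so that it decides the length $\ell$ and which entries are blank. For each non-blank entry, let $U$ also decide whether its sort lies in $M$, and if so, which sort $s_a$ it is. Call $a$ *active* in this last case.

For active $a$, choose a Borel function $f_a$ coded in $M$ such that $U$ forces $\dot y_a=(s_a,f_a(\dot x))$. Since $\dot y_a\notin X(F)$ is forced, the fibers of $f_a$ are meager in $U$.

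**Step 3: a generic copy of an omitted pattern.** There are finitely many active indices. So some $B=B_{j,l}=\{b_0,\dots,b_{k-1}\}$ is covered by none of their sorts. Apply Proposition 3.1 in $M$ to obtain $\Omega$. Choose $g\in\Omega$ Cohen generic over $M$, and put
$$x_i=gb_i,\qquad F_i=\mathbb R\cap M[x_i],\qquad N_0=M[g].$$
The evaluation maps at one or two distinct points are continuous and open. So the $x_i\in U$ are Cohen generic over $M$ and pairwise mutually generic. By Lemma 4.1, $F_i\perp_FF_{i'}$ for $i\ne i'$.

Choose $\ell'\ge\ell$ such that, for each $a\ge\ell'$, the vectors $\lfloor2^ax_i\rfloor$ $(i<k)$ are distinct. Let $\sigma_i\in Q_{x_i}$ be the value of $(\dot y_a)_{a<\ell}$ at $x_i$, padded with blanks to length $\ell'$.

For $i=0,\dots,k-1$ in turn, do the following.

* Choose $H_i\subseteq Q_{x_i}$ generic over $N_i$ with $\sigma_i\in H_i$. Let $u_i$ be the labelling (6), and put $r_i=c\cup u_i$. Then (7) holds for $(x_i,u_i)$.
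* Apply (S3) to $M[x_i][H_i]$, and choose a filter $H_i'$ on the resulting poset that is generic over $N_i[H_i]$. Then $M[x_i][H_i][H_i']$ contains a real code for a condition $q_i\le r_i$ forcing $\dot\tau(x_i)=j$.
* Put $N_{i+1}=N_i[H_i][H_i']$.

Two applications of Lemma 4.1 and transitivity give
$$F_{q_i}\perp_{F_i}(\mathbb R\cap N_i).\tag{8}$$

**Step 4: amalgamation.** We verify hypotheses (a) and (b) of Lemma 2.4 for the $u_i$.

By (6) and the padding, two distinct points with the same color under $\bigcup_iu_i$ must be the $a$-th entries of two different $\sigma_i$, for a single $a<\ell$. Suppose they also have the same sort. Its parameters then lie in two different fields $F_i$, hence in $F$, so $a$ is active.

A failure of (a) would therefore give an edge of $\Gamma_{s_a}$ inside $f_a[gB]$ for some active $a$. This is impossible by Proposition 3.1(1), since $g$ avoids all meager Borel sets coded in $M$.

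A failure of (b) would give an active $a$ and distinct $i,i',i''$ with
$$f_a(x_{i'})-f_a(x_{i''})\in M[x_i].$$
This vector equals $\varphi(x_i)$ for some Borel function $\varphi$ coded in $M$. That is impossible by Proposition 3.1(2).

Lemma 2.4 now gives a condition $p_0$ below all the $r_i$, with field contained in $N_0$. Suppose $p_i\le p_0$ has field contained in $N_i$. Both $p_i$ and $q_i$ extend $r_i$, and their fields are independent over $F_i$ by (8). Lemma 2.3 gives $p_{i+1}\le p_i,q_i$ with field contained in $N_{i+1}$.

The final condition $p_k\le p$ forces $\dot\tau(x_i)=j$ for all $i<k$. So it forces that $\dot\tau^{-1}(j)$ contains $gB$, a similar copy of $B_{j,l}$. This contradicts the choice of $p$ and proves Theorem 1.2. ∎

## 5. The inaccessible cardinal is necessary

**Proof of Theorem 1.6.** Restricting to a plane gives a coloring $c$ of $\mathrm{Rect}(2)$. Suppose there are distinct reals $a_\alpha$ $(\alpha<\omega_1)$. For each $t\in\mathbb R$, take the lexicographically least triple $(\alpha,\beta,j)$ with
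$$\alpha<\beta,\qquad c(a_\alpha,t)=c(a_\beta,t)=j.$$
Distinct reals give distinct triples, since otherwise we would have a monochromatic rectangle. Hence $|\mathbb R|=\aleph_1$.

The usual CH construction now applies. Write $\mathbb R^{n+1}$ as the union of a continuous increasing $\omega_1$-chain of countable additive subgroups, starting from $\{0\}$. Use a well-ordering of $\mathbb R$ to choose an injection of each successive difference into $\omega$, and color $0$ arbitrarily. Each vertex of a rectangle lies in the group generated by the other three. So the last difference that a rectangle meets contains at least two of its vertices. Thus $\mathrm{Rect}(n+1)$ is colorable, contrary to the hypothesis.

Therefore $\omega_1$ does not inject into $\mathbb R$. By DC, $\omega_1$ is regular, so it is regular in $L$. If it were $(\lambda^+)^L$, then for a real $x$ coding the countable ordinal $\lambda$ we would have $\omega_1^{L[x]}=\omega_1$. This would give an injection of $\omega_1$ into $\mathbb R$. So $\omega_1$ is a regular limit cardinal of $L$, hence inaccessible there. ∎

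**Remark.** Question 1.2 in the 2021 version of [Z1] asks whether the parallelogram hypergraphs can be separated by dimension for $n\ge2$. They cannot, already in ZF. If $c$ colors $\mathbb R^2$ with no monochromatic parallelogram, color $x\in\mathbb R^m$ by $(c(x_i,x_j))_{i<j}$. Two independent side vectors have a nonzero $2\times2$ minor, so every parallelogram projects to a parallelogram in some coordinate plane. If collinear parallelograms with four distinct vertices are admitted, they too project injectively to some coordinate plane.
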